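\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,parskip}
\title{Small Maximum Likelihood on Fixed Trees:\\
A Short Proof of the Approximation Scheme\\ and a Deterministic Hardness Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

In Small Maximum Likelihood, a phylogenetic tree and an alignment are given, and one seeks the edge probabilities that make the alignment most likely. Foroughmand-Araabi and Goliaei recently proved that, in the Cavender--Farris--Neyman model, this problem has a polynomial-time approximation scheme, and has no fully polynomial one unless \(RP=NP\). We give shorter, self-contained proofs of both theorems. Our scheme copies predetermined leaf sequences to every \(t\)-th level of the tree and fits the resulting pieces independently. Its analysis rests on one application of H\"older's inequality at a single site, and it needs no entropy, sequence metric, or dynamic program. Our hardness proof is a deterministic reduction from Max-Cut, without sampling or Fourier analysis. The simpler arguments also answer two questions left by those authors: there is an efficient approximation scheme, and a fully polynomial scheme would imply \(P=NP\).

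\section{1. Introduction}

To score a proposed evolutionary tree by likelihood, one must first choose its edge parameters. \textbf{Small Maximum Likelihood} (Small ML) asks for the best choice. The states at the ancestors are unobserved, so the likelihood of each site is a sum over all of their possible values. Felsenstein's pruning algorithm computes this sum in polynomial time [2], but it does not tell us how to maximize the product of these sums over parameters common to all sites.

We consider the two-state Cavender--Farris--Neyman (CFN) model. At each of \(M\) independent sites, the root of a binary tree receives a uniformly random state, which changes along edge \(e\) with probability \(p_e\). A vector \(p\) is \textbf{feasible} if all its coordinates lie in \([0,1/2]\). The objectives are the negative log likelihood \(L(p)\) of the alignment and the \textbf{normalized loss} \(F(p)=L(p)-M\ln2\). Their minima over feasible vectors are \(L^\star\) and \(F^\star\). Alignments are always listed column by column, and \(N_{\rm in}\) denotes the length of the input.

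\subsection{1.1. Main results}

Our main purpose is a simple proof of the following theorem of Foroughmand-Araabi and Goliaei [1, Theorem 1].

\textbf{Theorem 1 (PTAS for Small ML).} There is a deterministic algorithm that takes a rooted binary tree, a binary alignment, and a rational \(0<\varepsilon\le1\), and finds a feasible rational vector \(\widehat p\) with
\[
F(\widehat p)\le(1+\varepsilon)F^\star
\qquad\text{and}\qquad
L(\widehat p)\le(1+\varepsilon)L^\star
\]
in time \(f(1/\varepsilon)N_{\rm in}^{\,2^{O(1/\varepsilon)}}\), for some function \(f\).

Changing the parameter grid in our algorithm improves the time to \(f(1/\varepsilon)N_{\rm in}^{O(1)}\) (Corollary 9). The existence of such an efficient scheme was left open in [1, \S5].

The companion result [1, Theorem 2] says that a fully polynomial-time approximation scheme (FPTAS) would imply \(RP=NP\). We prove it in a stronger form, with the deterministic reduction asked for in [1, \S5].

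\textbf{Theorem 2 (Deterministic FPTAS obstruction).} Given a rooted binary tree, a binary alignment with \(M\) sites, and an integer \(\theta\), it is NP-hard under deterministic many-one reductions to distinguish \(F^\star\le\theta\) from \(F^\star\ge\theta+M\). An FPTAS for \(L\) or for \(F\) with feasible rational output would therefore give \(P=NP\), and in particular \(RP=NP\).

\subsection{1.2. Related work and comparison of proofs}

To our knowledge, [1] contains the only earlier proofs of the approximation scheme and the FPTAS obstruction. Table 1 compares the arguments. No result of [1] is assumed below.

\begin{table}[ht]
\small
\textbf{Table 1. Ingredients of the two proofs.} Both schemes prescribe the sequences at every \(t\)-th level of the tree.

\medskip
\begin{tabular}{@{}p{0.21\linewidth}p{0.39\linewidth}p{0.33\linewidth}@{}}
\toprule
\textbf{Step} & \textbf{In [1]} & \textbf{Here}\\
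\midrule
Prescribed sequences & Searched for among descendant leaves & Read from leaves fixed in advance\\[0.5ex]
Cost of prescribing & Posterior entropy, random reconstructions, and a metric on sequences; \(7F^\star/t\) & Cauchy--Schwarz and H\"older at one site; \(6F^\star/t\)\\[0.5ex]
Rounding & Geometric grid and an entropy bound on \(\sum_ep_e\) & Uniform grid\\[0.5ex]
Optimization & Dynamic program over boundary sequences & Each component separately\\[0.5ex]
Hardness & Clique score, Fourier expansion, uniform convergence, and sampling & Explicit alignment with three kinds of columns\\
\bottomrule
\end{tabular}
\end{table}

Prescribing leaf sequences at every \(t\)-th level is the method of Wang, Jiang, and Lawler for tree alignment [3]. Elias and Tuller used it for ancestral likelihood [4], and [1] carried it over to the likelihood summed over ancestors. We keep the outline of [1]: restrict one depth class, round, and enumerate. We also keep its device of composing the edges at a prescribed vertex with an extra noisy channel [1, Lemma 4]. The edge-disjoint paths that select our leaves come from the analysis of restricted Steiner trees by Du, Zhang, and Feng [5] and Borchers and Du [6]. What is new is that the extra channel is taken to be the channel of such a path. The comparison then holds for each leaf pattern separately, and Lemma 3 with H\"older's inequality completes it.

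Padding an alignment with constant sites to force short edges is due to Tuffley and Steel [7]. It underlies Roch's hardness proof for topology search [8], a result obtained independently by Chor and Tuller [9]. Feige used Hadamard matrices to encode Max-Cut in a matrix with no zero entries [10], and Lemma 6 is a variant of that idea.

\subsection{1.3. Proof overview}

Join each internal vertex to a leaf, using edge-disjoint paths. We force the vertices of one depth class to agree with their leaves, which splits the likelihood into independent pieces of bounded size. After adjusting the parameters, a labeling of weight \(w\) loses at most the cube of its weight on the paths used. The paths are disjoint, so the \(t\) depth classes together lose at most a factor \(w^3\). Since the square roots of the weights sum to at most one, H\"older's inequality turns this statement about single labelings into a statement about their sum.

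For hardness, we first allow the root sequence to be optimized too. We build a small instance whose optimal log likelihood is, up to scale, shift, and a small error, \(\max_\sigma\|A\sigma\|_2^2\) for a given sign matrix \(A\). Maximizing over root sequences and summing over them differ by a factor of at most \(2^M\). This factor becomes negligible when many copies of the instance are joined into one tree.

\section{2. Model and notation}

The tree \(T=(V,E)\) has root \(\rho\), \(n\ge2\) leaves, and \(b=2n-2\) edges. Each internal vertex has a left and a right child. We write the two states as \(\pm1\), and the alignment as a list of leaf patterns \(z^{(1)},\ldots,z^{(M)}\). An edge with flip probability \(q\in[0,1/2]\) has transition matrix
\[
K_q=\begin{pmatrix}1-q&q\\q&1-q\end{pmatrix}.
\]
These matrices are symmetric and stochastic. They are closed under multiplication:
\[
K_qK_{q'}=K_{q''},\qquad
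q''=q+q'-2qq',\qquad \max\{q,q'\}\le q''\le\tfrac12.
\tag{1}
\]

For a labeling \(x\in\{\pm1\}^V\), write \(x\sim z\) if its restriction to the leaves is \(z\). Define the \textbf{weight} of a labeling and the total weight of a pattern by
\[
w_p(x)=\prod_{uv\in E}K_{p_{uv}}(x_u,x_v),
\qquad
Z(p;z)=\sum_{x\sim z}w_p(x).
\]
The pattern \(z\) has probability \(Z(p;z)/2\), so, with \(-\ln0=+\infty\),
\[
F(p)=-\sum_{i=1}^M\ln Z(p;z^{(i)}).
\]
The minimum is attained and finite, because \(e^{-F}\) is a polynomial that is positive at \(p\equiv1/2\).

By symmetry, \(Z(p;z)\) is the probability that the leaves show \(z\) or \(-z\). It is thus at most one. If \(z\) is not constant, it is at most \(1/2\), since by (1) two given leaves disagree with probability at most \(1/2\). Hence
\[
F^\star\ge\ln2>\tfrac12\qquad\text{if some site is not constant}.
\tag{2}
\]

We use H\"older's inequality in the following form. For nonnegative functions on a finite set,
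\[
\varphi^s\le\varphi_1\cdots\varphi_s\ \text{ pointwise}
\quad\Longrightarrow\quad
\Bigl(\sum_x\varphi(x)\Bigr)^s\le\prod_{j=1}^s\sum_x\varphi_j(x).
\tag{3}
\]

\section{3. A polynomial-time approximation scheme}

Three short lemmas show that one depth class can be tied to fixed leaves at little cost. The algorithm then fits each remaining piece by exhaustive search.

\subsection{3.1. A square-root bound}

\textbf{Lemma 3 (Square-root bound).} For every feasible \(p\) and every leaf pattern \(z\),
\[
\sum_{x\sim z}\sqrt{w_p(x)}\le1.
\]

\textbf{Proof.} If \(v\) has children \(u,u'\), then Cauchy--Schwarz gives, for any states \(x_u,x_{u'}\),
\[
\sum_{x_v}\sqrt{K_{p_{vu}}(x_v,x_u)\,K_{p_{vu'}}(x_v,x_{u'})}\le1,
\]
because the columns of both matrices sum to one. Sum out the internal vertices with this bound, taking parents before children. When \(v\) is reached, the edge above it has already been removed, so \(x_v\) occurs only in the two displayed factors. At the end no factor remains. \(\square\)

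\subsection{3.2. Pinning vertices to leaves}

For an internal vertex \(v\), let \(\Pi_v\) be the path that steps to the left child of \(v\) and then follows right children until it reaches a leaf \(\ell(v)\). These paths are edge-disjoint. Indeed, starting with any edge of \(\Pi_v\) and moving upward, we recover \(v\) as the top of the first left edge.

For a set \(S\) of internal vertices, define the \textbf{pinned weight} and \textbf{pinned loss} by
\[
Z_S(p;z)=\sum_{\substack{x\sim z\\x_v=z_{\ell(v)}\text{ for all }v\in S}}w_p(x),
\qquad
F_S(p)=-\sum_{i=1}^M\ln Z_S(p;z^{(i)}).
\]
Pinning discards terms, so \(F(p)\le F_S(p)\).

\textbf{Lemma 4 (Pinning).} Let \(p\) be feasible, and let \(S\) be a set of pairwise nonadjacent internal vertices. Let \(g_S(x)\) be the product of the factors of \(w_p(x)\) on the paths \(\Pi_v\), \(v\in S\). There is a feasible vector \(p^S\) such that, for every leaf pattern \(z\),
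\[
Z_S(p^S;z)\ge\sum_{x\sim z}w_p(x)\,g_S(x)^3.
\]

\textbf{Proof.} For \(v\in S\), let \(P_v\) be the product of the transition matrices along \(\Pi_v\) under \(p\). Obtain \(p^S\) by multiplying the matrix of each edge incident to \(v\) by \(P_v\). Each edge has at most one end in \(S\), so this is well defined, and it is feasible by (1).

Fix the states outside \(S\), with \(z\) at the leaves. With \(v\in S\) pinned, its incident edges contribute
\[
\prod_{u:\,uv\in E}\ \sum_{x_v}P_v(z_{\ell(v)},x_v)K_{p_{uv}}(x_v,x_u)
\ \ge\
\sum_{x_v}P_v(x_v,z_{\ell(v)})^3\prod_{u:\,uv\in E}K_{p_{uv}}(x_v,x_u).
\]
Here we expanded the product, kept the terms with the same \(x_v\) in every factor, and used that \(v\) has at most three neighbors. Multiply over \(v\in S\), include the unchanged edges, and sum over the internal states outside \(S\). This gives
\[
Z_S(p^S;z)\ge\sum_{x\sim z}w_p(x)\prod_{v\in S}P_v(x_v,z_{\ell(v)})^3.
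\]
Finally, the matrix entry \(P_v(x_v,z_{\ell(v)})\) is a sum over the states inside \(\Pi_v\). One of its terms is the product of the factors of \(w_p(x)\) on that path. \(\square\)

\subsection{3.3. Averaging over depth classes}

Let \(t\ge2\) be an integer. Partition the internal vertices into classes \(S_0,\ldots,S_{t-1}\) by their depth modulo \(t\). No class contains two adjacent vertices.

\textbf{Lemma 5 (One class is cheap to pin).} There are a class \(S_a\) and a feasible vector whose pinned loss \(F_{S_a}\) is at most \((1+6/t)F^\star\).

\textbf{Proof.} Let \(p\) minimize \(F\), and write \(w=w_p\). The paths \(\Pi_v\) are edge-disjoint and all edge factors are at most one, so \(\prod_ag_{S_a}\ge w\). Thus, pointwise,
\[
w^{t+6}\le\bigl(\sqrt w\bigr)^6\prod_{a=0}^{t-1}\bigl(w\,g_{S_a}^3\bigr).
\]
Apply (3) to these \(t+6\) factors, summing over \(x\sim z\). Lemmas 3 and 4 give
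\[
Z(p;z)^{t+6}\le\prod_{a=0}^{t-1}Z_{S_a}(p^{S_a};z).
\tag{4}
\]
The vectors \(p^{S_a}\) do not depend on \(z\). Taking logarithms and summing over the sites therefore gives \(\sum_aF_{S_a}(p^{S_a})\le(t+6)F^\star\). Choose the smallest of the \(t\) terms. \(\square\)

\subsection{3.4. The algorithm}

If all sites are constant, return \(p\equiv0\), which has \(F=0\). Otherwise set
\[
t=\lceil8/\varepsilon\rceil,\qquad D=2tMb,\qquad
\mathcal G=\Bigl\{\frac1D,\frac2D,\ldots,\frac12\Bigr\}.
\]
Cutting \(T\) at the vertices of \(S_a\) partitions its edges into \textbf{components}. Each is a binary tree of height at most \(t\), and so has fewer than \(h=2^{t+1}\) edges. A vertex shared by two components is pinned, and its state is read from \(z\). Therefore
\[
Z_{S_a}(p;z)=\prod_CZ_C(p_C;z),
\tag{5}
\]
where \(p_C\) lists the parameters of component \(C\), and \(Z_C\) is the product of its edge factors summed over the states of its unpinned internal vertices.

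\textbf{Algorithm 1.} For each \(a\) and each component \(C\) of that cut, try all vectors \(p_C\) with coordinates in \(\mathcal G\), and keep one that maximizes \(\prod_iZ_C(p_C;z^{(i)})\). This assembles one vector for each \(a\). Return the vector \(\widehat p\) whose pinned loss is smallest.

\subsection{3.5. Approximation guarantee and running time}

\textbf{Proof of Theorem 1.} Take the class \(S_a\) and the vector from Lemma 5, and round each coordinate up to \(\mathcal G\). No flip factor decreases. Each nonflip factor is multiplied by at least \(e^{-2/D}\), since \(\ln(1-q)\) is \(2\)-Lipschitz on \([0,1/2]\). The pinned loss thus grows by at most \(2Mb/D=1/t\), which is at most \(2F^\star/t\) by (2). Hence
\[
F_{S_a}(p)\le(1+8/t)F^\star\qquad\text{for some }p\in\mathcal G^E.
\tag{6}
\]
By (5), Algorithm 1 minimizes the pinned loss over all classes and all grid vectors. As \(F\) is at most any pinned loss, \(F(\widehat p)\le(1+\varepsilon)F^\star\). The bound for \(L\) follows by adding \(M\ln2\) to both sides.

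There are at most \(tb\) components in all, with at most \((tMb)^h\) candidates each. Every candidate is scored exactly in time \(2^{O(h)}N_{\rm in}^{O(1)}\) (Appendix A). Since \(Mb=O(N_{\rm in})\) and \(h=2^{O(1/\varepsilon)}\), the running time is as claimed. \(\square\)

\section{4. Deterministic hardness of finer approximation}

We pass from Max-Cut to a sign matrix, from the matrix to an instance with an optimized root sequence, and from there to Small ML. The only outside hardness result we need is that deciding whether a simple unweighted graph has a cut with at least a given number of edges is NP-complete [11].

\subsection{4.1. A quadratic score for Max-Cut}

For a matrix \(A\in\{\pm1\}^{r\times m}\) with \(r\ge2\), define its \textbf{score}
\[
Q=\max_{\sigma\in\{\pm1\}^m}\|A\sigma\|_2^2.
\]
This is an integer between \(0\) and \(rm^2\).

\textbf{Lemma 6 (Sign-matrix score).} Given \(A\) and an integer \(Q_0\), deciding whether \(Q\ge Q_0\) is NP-hard.

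\textbf{Proof.} Let \(G\) be a graph with at least one edge. Add isolated vertices until their total number \(m\) is a power of two. Let \(H\) be the \(m\times m\) Sylvester--Hadamard matrix, whose entries are \(\pm1\) and whose columns are orthogonal. For each edge \(uv\), form \(H_{uv}\) by replacing column \(v\) with the negative of column \(u\). Then \(\|H_{uv}\sigma\|_2^2=m[m-2+(\sigma_u-\sigma_v)^2]\). Stacking these matrices gives \(A\) with
\[
Q=m(m-2)|E(G)|+4m\operatorname{maxcut}(G).\qquad\square
\]

\subsection{4.2. The block and its alignment}

Given \(A\), put
\[
N=4rm^3,\qquad k=2N+m,\qquad M=32rk^3,\qquad d=k/M.
\]
Take any rooted binary tree with \(r\) leaves \(u_1,\ldots,u_r\), called the \textbf{backbone}. Give each \(u_j\) two children \(v_j,v_j'\), which form \textbf{cherry} \(j\). The resulting tree is the \textbf{block}. Its alignment has three kinds of sites.
\begin{itemize}
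\item There are \(m\) \textbf{matrix sites}, listed first. At site \(i\le m\), leaf \(v_j\) has state \(A_{ji}\) and leaf \(v_j'\) has state \(-A_{ji}\).
\item Each of the \(2r\) leaves has \(N\) \textbf{singleton sites}, where it has state \(-1\) and all other leaves have state \(+1\).
\item The other \(M_0=M-m-2rN\) sites are \textbf{constant}, with state \(+1\) at every leaf.
\end{itemize}
Since \(r\le k\), we have \(M\ge25r^2k\ge26r^2N+25rm\), and so
\[
M_0\ge24r^2N+24rm.
\tag{7}
\]
A cherry is \textbf{split} at a site if its two leaves disagree. Each cherry is split at exactly \(k\) sites.

\subsection{4.3. From the score to the block likelihood}

Let \(\Lambda\) be the largest conditional probability of the block's alignment given its root sequence, over all root sequences in \(\{\pm1\}^M\) and all feasible \(p\). We compare it with the \textbf{baseline}
\[
\Phi=\bigl[(d/2)^k(1-d)^{M-k}\bigr]^r.
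\]

\textbf{Lemma 7 (Block likelihood).} We have \(Q-\frac14\le4N\ln(\Lambda/\Phi)\le Q\).

\textbf{Proof.} \emph{Lower bound.} Let \(\sigma\) attain \(Q\), and put \(y=A\sigma/k\), so that \(|y_j|<1\). Give the root the states \(\sigma\) at the matrix sites and \(+1\) elsewhere, and give all backbone edges probability zero. The edges \(u_jv_j\) and \(u_jv_j'\) must then flip at \(k(1-y_j)/2\) and \(k(1+y_j)/2\) sites. Assign them the probabilities \(d(1-y_j)/2\) and \(d(1+y_j)/2\). These sum to \(d\le1/2\), so the nonflip factors of cherry \(j\) multiply to at least \((1-d)^M\). Its flip factors multiply to
\[
(d/2)^k\bigl[(1-y_j)^{1-y_j}(1+y_j)^{1+y_j}\bigr]^{k/2}\ge(d/2)^ke^{ky_j^2/2}.
\]
The inequality holds because the logarithm of the bracket is even in \(y_j\), vanishes at zero, and has second derivative at least \(2\). Thus \(\ln(\Lambda/\Phi)\ge Q/(2k)+rk\ln(1-d)\). Using \(\ln(1-d)\ge-2d\) and \(Q\le rm^2\),
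\[
4N\ln(\Lambda/\Phi)\ge Q-\frac{mQ}{k}-\frac{8Nrk^2}{M}\ge Q-\frac18-\frac18.
\]

\emph{Upper bound.} Fix a vector \(p\) and a root sequence attaining \(\Lambda\), and let \(\sigma\) be the root states at the matrix sites. Cherry \(j\) is split when exactly one of its two edges flips. Call the probability of this event \(d_j\); it is positive since \(\Lambda>0\). These events are independent over cherries and sites. The observed pattern of splits therefore has probability
\[
\prod_jd_j^k(1-d_j)^{M-k}\le\bigl[d^k(1-d)^{M-k}\bigr]^r=2^{rk}\Phi.
\]

Condition on this pattern. The state of \(v_j'\) is now determined by that of \(v_j\). The backbone edges and the edges \(u_jv_j\) still flip independently, and the backbone probabilities are unchanged. At sites where cherry \(j\) is split, write the flip probability of \(u_jv_j\) as \((1-y_j)/2\); this defines a new vector \(y\in[-1,1]^r\). At the other sites, call it \(\pi_j\). We have \(\pi_j\le1/2\), since two flips in a cherry are no more likely than none.

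Let \(\psi_i\) be the conditional probability of the observed states of \(v_1,\ldots,v_r\) at site \(i\), multiplied by \(2\) for each cherry split there. There are \(rk\) splits in all, so
\[
\Lambda/\Phi\le\prod_{i=1}^M\psi_i.
\tag{8}
\]
Let \(q\) be the largest of the \(2r-2\) backbone probabilities and the \(r\) numbers \(\pi_j\). Call a site \textbf{quiet} if no flip occurs in the backbone or in an unsplit cherry. A site fails to be quiet with probability at most \(\gamma=\min\{1,3rq\}\).

At a constant site, the path from the root to some \(v_j\) contains an edge of flip probability \(q\). By (1), each state of that leaf has probability at most \(1-q\). Hence \(\psi_i\le e^{-q}\).

At a singleton site of cherry \(j\), another cherry shows \(+1\), so a quiet outcome can match the data only if \(u_j\) has state \(+1\). Thus \(\psi_i\le1-y_j+2\gamma\) at the singleton sites of \(v_j\), and \(\psi_i\le1+y_j+2\gamma\) at those of \(v_j'\). The product of these two bounds is
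\[
(1+2\gamma)^2-y_j^2\le1+8\gamma-y_j^2\le\exp(24rq-y_j^2).
\]
Each cherry has \(N\) such pairs of sites. Together with the constant sites and (7), they give
\[
\prod_{i>m}\psi_i\le\exp\bigl(-24rmq-N\|y\|_2^2\bigr).
\tag{9}
\]

At a matrix site every cherry is split. If \(X_j\) denotes the random state of \(u_j\), then
\[
\psi_i=\mathbb E\prod_j(1+A_{ji}X_jy_j)
\le\mathbb E\exp\Bigl(\sum_jA_{ji}X_jy_j\Bigr)\le e^{\|y\|_1}.
\]
If \(\|y\|_1>1\), then \(N\|y\|_2^2\ge N\|y\|_1^2/r\ge m\|y\|_1\). In this case (8) and (9) give \(\Lambda/\Phi\le1\), which suffices. If \(\|y\|_1\le1\), the exponential inside the expectation lies in \([1/e,e]\), and a quiet outcome has \(X_j=\sigma_i\) for all \(j\). As \(3e^2<24\),
\[
\psi_i\le\exp\bigl(\sigma_i(A^\top y)_i\bigr)+3erq
\le\exp\bigl(\sigma_i(A^\top y)_i+24rq\bigr).
\]
Multiplying over \(i\le m\), and using (8) and (9), we obtain
\[
\ln(\Lambda/\Phi)\le\langle A\sigma,y\rangle-N\|y\|_2^2
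\le\frac{\|A\sigma\|_2^2}{4N}\le\frac Q{4N}.\qquad\square
\]

\subsection{4.4. From the block to Small ML}

Take any rooted binary tree with \(R\) leaves, and identify each leaf with the root of a copy of the block. Give every copy the block's alignment, on the same \(M\) sites. This is an instance of Small ML with \(n=2rR\) leaves, in which every edge probability is free.

\textbf{Lemma 8 (Replication).} This instance satisfies \(\Lambda^R\le e^{-F^\star}\le2^M\Lambda^R\).

\textbf{Proof.} The probability of the alignment is \(2^{-M}e^{-F(p)}\). Given the sequences at the roots of the copies, the copies are independent, and each produces its data with probability at most \(\Lambda\). This proves the upper bound.

For the lower bound, use parameters attaining \(\Lambda\) in every copy, and probability zero on the other edges. With probability \(2^{-M}\), the root receives the sequence attaining \(\Lambda\), and all copies inherit it. \(\square\)

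\subsection{4.5. The gap}

\textbf{Proof of Theorem 2.} Given \((A,Q_0)\), build the instance above with \(R=16NM\). Its tree and explicit alignment have polynomial size. With \(F_0=-R\ln\Phi\), Lemmas 7 and 8 give
\[
|F^\star-(F_0-4MQ)|\le M.
\]
Compute an integer \(\theta\) within distance one of \(F_0-4MQ_0+3M/2\). If \(Q\ge Q_0\), then \(F^\star\le\theta\). If \(Q\le Q_0-1\), then \(F^\star\ge\theta+M\). Lemma 6 now proves the first assertion.

The vector \(p\equiv1/2\) shows that \(F^\star\le L^\star\le Mn\ln2\). An FPTAS for either loss, run with \(\varepsilon=1/(2n)\), thus returns in polynomial time a feasible rational \(\widehat p\) with
\[
F(\widehat p)-F^\star=L(\widehat p)-L^\star\le M/2.
\]
In the two cases we have \(F(\widehat p)\le\theta+M/2\) and \(F(\widehat p)\ge\theta+M\), respectively. Pruning [2] computes the rational number \(e^{-F(\widehat p)}\) exactly in polynomial time, and its logarithm to within one tells the cases apart. Hence \(P=NP\). \(\square\)

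\section{5. Discussion}

Inequality (4) does not involve the alignment: the pinned leaves depend only on the tree, and the adjusted parameters only on \(p\). This is why the algorithm does not have to search for ancestral sequences. The proof of (4) uses only that the allowed transition matrices are symmetric, stochastic, and closed under multiplication. It therefore holds, with the same constant, for the symmetric models on larger alphabets considered in [1, Appendix C.2].

The running time in Corollary 9 is still doubly exponential in \(1/\varepsilon\). Theorem 2 excludes a polynomial dependence unless \(P=NP\), and we do not know where the truth lies between the two. Our hardness proof covers only two states and worst-case alignments.

\section{AI-use disclosure}

An AI system, Claude, produced the proofs and the text of this paper.

\section{Appendix A. Exact arithmetic}

Suppose the grid points have a common denominator \(\Delta\); in Section 3, \(\Delta=D\). For a component with \(c<h\) edges, \(\Delta^cZ_C\) is a sum of at most \(2^h\) products of \(c\) integers in \([0,\Delta]\). Its product over the sites is an integer of \(O(Mh\log\Delta)\) bits, computable directly in time \(2^{O(h)}(M\log\Delta)^{O(1)}\). All candidates for this component have the denominator \(\Delta^{Mc}\), and the \(t\) assembled candidates have the denominator \(\Delta^{Mb}\). Every comparison in Algorithm 1 is thus a comparison of integers.

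\section{Appendix B. An efficient approximation scheme}

\textbf{Corollary 9 (Efficient PTAS).} The guarantees of Theorem 1 can be achieved in time \(f(1/\varepsilon)N_{\rm in}^{O(1)}\), with an absolute constant in the exponent.

\textbf{Proof.} Take \(t=\lceil12/\varepsilon\rceil\), define \(D\), \(h\), and \(\mathcal G\) from \(t\) as before, and run Algorithm 1 on the smaller grid
\[
\mathcal G'=\Bigl\{\tfrac12\bigl(1-\tfrac1{2t}\bigr)^j:0\le j\le J\Bigr\},
\qquad J=2t\lceil\log_2D\rceil.
\]
Its least point is at most \(1/D\). We can therefore round the vector \(p\) of (6) down to a vector \(p'\) on this grid. No nonflip factor decreases, and
\[
p'_e\ge\bigl(1-\tfrac1{2t}\bigr)p_e\ge2^{-1/t}p_e\ge p_e^{1+1/t}.
\]
Thus \(w_p^{t+2}\le(\sqrt{w_p})^2\,w_{p'}^t\) pointwise. Apply (3) over the pinned labelings, and bound the two square-root sums by Lemma 3. This gives \(Z_{S_a}(p;z)^{t+2}\le Z_{S_a}(p';z)^t\), whence
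\[
F(\widehat p)\le F_{S_a}(p')\le(1+2/t)(1+8/t)F^\star\le(1+12/t)F^\star\le(1+\varepsilon)F^\star.
\]
The bound for \(L\) follows as before.

Since \((\ln D)^h\le h!\,D\), each component has at most \((J+1)^h\le O(t)^h\,h!\,D\) candidates. The common denominator \(2(2t)^J\) has \(O(J\log t)\) bits, so Appendix A gives the stated running time. \(\square\)

\section{References}
\begingroup\small\raggedright

[1] Mohammad-Hadi Foroughmand-Araabi and Sama Goliaei. Small maximum likelihood on fixed Cavender--Farris--Neyman trees: An approximation scheme and limits to fully polynomial approximation. arXiv:2611.15784, 2026.

[2] Joseph Felsenstein. Evolutionary trees from DNA sequences: A maximum likelihood approach. \emph{Journal of Molecular Evolution} 17:368--376, 1981.

[3] Lusheng Wang, Tao Jiang, and Eugene L. Lawler. Approximation algorithms for tree alignment with a given phylogeny. \emph{Algorithmica} 16:302--315, 1996.

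[4] Isaac Elias and Tamir Tuller. Reconstruction of ancestral genomic sequences using likelihood. \emph{Journal of Computational Biology} 14(2):216--237, 2007.

[5] Ding-Zhu Du, Yanjun Zhang, and Qing Feng. On better heuristic for Euclidean Steiner minimum trees. In \emph{Proceedings of the 32nd Symposium on Foundations of Computer Science}, 431--439, 1991.

[6] Al Borchers and Ding-Zhu Du. The \(k\)-Steiner ratio in graphs. \emph{SIAM Journal on Computing} 26(3):857--869, 1997.

[7] Chris Tuffley and Mike Steel. Links between maximum likelihood and maximum parsimony under a simple model of site substitution. \emph{Bulletin of Mathematical Biology} 59(3):581--607, 1997.

[8] S\'ebastien Roch. A short proof that phylogenetic tree reconstruction by maximum likelihood is hard. \emph{IEEE/ACM Transactions on Computational Biology and Bioinformatics} 3(1):92--94, 2006.

[9] Benny Chor and Tamir Tuller. Maximum likelihood of evolutionary trees is hard. In \emph{Proceedings of RECOMB}, 2005.

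[10] Uriel Feige. NP-hardness of hypercube 2-segmentation. arXiv:1411.0821, 2014.

[11] Michael R. Garey, David S. Johnson, and Larry Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoretical Computer Science} 1(3):237--267, 1976.

\endgroup
\end{document}
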